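\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand\Ac{{\mathcal A}}
\newcommand\Mcal{{\mathcal M}}
\newcommand\Ncal{{\mathcal N}}
\newcommand\Cpx{{\mathbf C}}
\newcommand\Reals{{\mathbf R}}
\newcommand\eps{\epsilon}
\newcommand\id{\mathrm{id}}
\newcommand\ranproj{\operatorname{ranproj}}

\begin{document}

\title[Horn inequalities by amplification]{On an amplification procedure for Horn inequalities in finite von~Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Collins and Dykema proved that the Horn inequality of a triple in $T^n_r$ is valid in every finite von Neumann algebra if $r\le2$, or if $r=3$ and the Littlewood--Richardson coefficient is $1$. With Bercovici, Li and Timotin they later removed these restrictions, by an analysis of honeycombs. We give a short proof that treats all Horn triples at once. The inverse function theorem solves the relevant Schubert problem for flags near one scalar configuration. After tensoring with the $N\times N$ matrices, a companion matrix turns this into a solution for arbitrary flags, up to an error of $2/\sqrt N$ in the trace $2$--norm.
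\end{abstract}

\maketitle

\section{Introduction and description of results}

Horn's problem asks how the eigenvalues $\alpha_i$, $\beta_j$ and $\gamma_k$ of Hermitian $n\times n$ matrices $A$, $B$ and $A+B$, each listed in nonincreasing order, are related. Apart from the equality of traces, the relations are the inequalities
\[
\sum_{i\in I}\alpha_i+\sum_{j\in J}\beta_j\ge\sum_{k\in K}\gamma_k,\qquad (I,J,K)\in T^n_r,
\]
where $T^n_r$ is a set of triples of $r$--element subsets of $\{1,\ldots,n\}$, defined in Section~\ref{sec:Horn}. This answer was conjectured by Horn~\cite{H62} and follows from work of Klyachko~\cite{K98} and of Knutson and Tao~\cite{KT99}; the survey~\cite{F00} gives the history.

Bercovici and Li~\cite{BL01} posed the corresponding question for a finite von Neumann algebra $\Mcal$ with a normal, faithful, tracial state $\tau$. The role of the eigenvalues of $a=a^*\in\Mcal$ is played by the function
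\[
\lambda_a(t)=\sup\{y\in\Reals\mid\tau(1_{(y,\infty)}(a))>t\},\qquad 0\le t<1.
\]
For $I\subseteq\{1,\ldots,n\}$, put $\omega_I=\bigcup_{i\in I}[\frac{i-1}n,\frac in)$.

\begin{defi}
The Horn inequality of $(I,J,K)\in T^n_r$ {\em holds} in $(\Mcal,\tau)$ if all self--adjoint $a,b\in\Mcal$ satisfy
\begin{equation}\label{eq:Horn}
\int_{\omega_I}\lambda_a(t)\,dt+\int_{\omega_J}\lambda_b(t)\,dt\ge\int_{\omega_K}\lambda_{a+b}(t)\,dt.
\end{equation}
\end{defi}

Bercovici and Li established the Freede--Thompson inequalities in every $(\Mcal,\tau)$ in~\cite{BL01}, and all Horn inequalities in algebras with Connes' embedding property in~\cite{BL06}. The main theorem of Collins and Dykema~\cite[Theorem~4.3]{CD} states that~\eqref{eq:Horn} holds in every $(\Mcal,\tau)$ if $r\in\{1,2\}$, or if $r=3$ and the triple has Littlewood--Richardson coefficient $1$. They prove that a reduction procedure preserves this coefficient, classify the irreducible triples, and construct projections for these using affiliated operators. Bercovici, Collins, Dykema, Li and Timotin~\cite{BCDLT} then proved~\eqref{eq:Horn} for all triples. They develop a structure theory of rigid honeycombs in order to solve every Schubert problem with coefficient $1$, and they appeal to Belkale's theorem~\cite{B01} that the other inequalities are redundant.

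The purpose of this paper is to give a short proof of~\eqref{eq:Horn} for all Horn triples (Theorem~\ref{thm:main}), and hence of the theorem of Collins and Dykema. Only the proof is new. It involves no induction on triples, honeycombs or unbounded operators, and uses no result of~\cite{CD} or~\cite{BCDLT}. All it needs to know about the triple is that three Schubert cells in the Grassmannian of $\Cpx^n$ meet when in general position. For the triples of~\cite{CD} this is classical Schubert calculus, so in that case the solution of Horn's conjecture is not needed either.

The method is as follows. Three flags in a factor $\Mcal=M_n(\Ac)$ are described by a triple $u$ of unitaries, and solving the Schubert problem amounts to factoring $u$ in a certain way. By the inverse function theorem, every triple close in norm to a suitable scalar triple $\gamma$ can be factored. Now consider
\[
g(X)=u\otimes1+(\gamma-u)\otimes X,\qquad X\in M_N(\Cpx).
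\]
This triple can be factored if $X$ is close to $1$, and therefore also if $X$ is merely similar to a matrix close to $1$. Such an $X$ can be arbitrarily small on a hyperplane of $\Cpx^N$. Then $g(X)$ is close to $u\otimes1$ outside a projection of trace $1/N$, which is enough for~\eqref{eq:Horn}.

Several ingredients come from earlier work. The passage from Schubert conditions to eigenvalue inequalities is due to Hersch and Zwahlen~\cite{HZ62} for matrices and to Bercovici and Li~\cite{BL01} for von Neumann algebras; approximate solutions were used for this purpose in~\cite{CD}. Expressing solvability of a Schubert problem as surjectivity of a derivative is the starting point of Belkale's work~\cite{B06} (see also~\cite{BVW}), and Vakil~\cite{V06} applies the implicit function theorem to Schubert problems over fields. That a companion matrix is a rank one perturbation of a shift is standard linear algebra. What appears to be new is the use of this fact to pass from a local solution to arbitrary flags.

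The paper is arranged as follows. Section~\ref{sec:prelims} collects standard facts about projections and flags. In Section~\ref{sec:Horn} we recall the Horn triples and prove the local factorization. In Section~\ref{sec:Constr} we carry out the amplification and prove the theorem. Section~\ref{sec:exact}, which is not needed for the theorem, comments on exact solutions of Schubert problems.

\section{Preliminaries concerning projections and flags}
\label{sec:prelims}

Everything in this section is well known. Finite von Neumann algebras come with a normal, faithful, tracial state, always written $\tau$, and embeddings preserve it. We put $\|x\|_2=\tau(x^*x)^{1/2}$.

\subsection{Projections and factors}\label{subsec:factors}

Let $\ranproj(x)$ be the projection onto the closure of the range of $x$. For projections $p,q\in\Mcal$ and any $x\in\Mcal$, Kaplansky's formula and the polar decomposition give
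\begin{gather}
\tau(p-p\wedge q)\le\tau(1-q),\label{eq:meet}\\
\tau(\ranproj(xq))\le\tau(q),\quad\text{with equality if $x$ is invertible.}\label{eq:ran}
\end{gather}

Every $(\Mcal,\tau)$ embeds in a II$_1$--factor, for instance in the tracial free product $\Mcal*W^*(v_1)*W^*(v_2)$, where $v_1$ and $v_2$ are Haar unitaries. Indeed, $L^2(W^*(v_j))^\perp$ is spanned by reduced words $w$ whose conjugates $v_j^kwv_j^{-k}$ are pairwise orthogonal. A central element is orthogonal to all such words, so it lies in $W^*(v_1)\cap W^*(v_2)=\Cpx$.

\subsection{Flags}

A {\em flag} is an increasing family $e=(e_t)_{0\le t\le1}$ of projections with $\tau(e_t)=t$. It is {\em adapted} to $x=x^*$ if it contains all the spectral projections $1_{(y,\infty)}(x)$. In a II$_1$--factor every maximal chain of projections is a flag, so adapted flags exist.

Given $I=\{i_1<\cdots<i_r\}\subseteq\{1,\ldots,n\}$, let $S(e,I)$ be the set of projections $p$ such that
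\[
\tau(p)=\frac rn,\qquad\tau(p\wedge e_{i_\ell/n})\ge\frac\ell n\quad(1\le\ell\le r).
\]

\begin{lemma}\label{lem:HZ}
If $e$ is adapted to $x$ and $p\in S(e,I)$, then $\int_{\omega_I}\lambda_x(t)\,dt\le\tau(xp)$.
\end{lemma}
\begin{proof}
The function $\phi(t)=\tau(pe_t)$ is nonnegative, nondecreasing and $1$--Lipschitz, and $\phi(i_\ell/n)\ge\ell/n$. Hence $\phi(t)\ge|\omega_I\cap[0,t)|$ for all $t$, where $|\cdot|$ is Lebesgue measure: use the Lipschitz bound on the intervals $[\frac{i_\ell-1}n,\frac{i_\ell}n]$ and monotonicity elsewhere.

Since $\tau(p)=|\omega_I|$, we may add a constant to $x$ and assume $x\ge0$. Put $d(y)=\tau(1_{(y,\infty)}(x))$. Then $x=\int_0^\infty e_{d(y)}\,dy$, and $t<d(y)$ if and only if $\lambda_x(t)>y$. Thus
\[
\tau(xp)=\int_0^\infty\phi(d(y))\,dy
\ge\int_0^\infty|\{t\in\omega_I\mid\lambda_x(t)>y\}|\,dy
=\int_{\omega_I}\lambda_x(t)\,dt.\qedhere
\]
\end{proof}

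\section{Horn triples and factorizations}
\label{sec:Horn}

Let $I$, $J$ and $K$ be $r$--element subsets of $\{1,\ldots,n\}$, with elements $i_\ell$, $j_\ell$ and $k_\ell$ listed in increasing order. By Horn's recursive definition, $(I,J,K)\in T^n_r$ means that
\begin{equation}\label{eq:sum}
\sum_{i\in I}i+\sum_{j\in J}j=\sum_{k\in K}k+\frac{r(r+1)}2
\end{equation}
and that, whenever $1\le p<r$ and $(F,G,H)\in T^r_p$,
\[
\sum_{f\in F}i_f+\sum_{g\in G}j_g\le\sum_{h\in H}k_h+\frac{p(p+1)}2.
\]
Let $\kappa$ be the partition $(i_r-r,\ldots,i_1-1)$, and form $\mu$ from $J$ and $\nu$ from $K$ in the same way. The {\em Littlewood--Richardson coefficient} of the triple is $c=c_{\kappa,\mu}^\nu$. As in~\cite{CD}, we pass to the symmetric form
\begin{equation}\label{eq:sym}
I_1=\{n+1-i\mid i\in I\},\qquad I_2=\{n+1-j\mid j\in J\},\qquad I_3=K.
\end{equation}
The index $s$ will always range over $\{1,2,3\}$.

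Let $D_I\in M_n(\Cpx)$ be the diagonal projection onto the coordinates in $I$, and let $E_i=D_{\{1,\ldots,i\}}$. The {\em Schubert cell} $\Omega_I$ consists of the subspaces $bD_I\Cpx^n$, where $b$ runs through the group of upper triangular matrices with all diagonal entries equal to $1$. We quote two finite dimensional facts.

\begin{itemize}
\item[(A)] If~\eqref{eq:sum} holds, then for all $(g_1,g_2,g_3)$ in a nonempty open subset of $GL_n(\Cpx)^3$, the set $g_1\Omega_{I_1}\cap g_2\Omega_{I_2}\cap g_3\Omega_{I_3}$ has exactly $c$ elements. This is the classical product rule for Schubert classes~\cite[\S9.4]{F97}, together with Kleiman's transversality theorem~\cite{K74}.
\item[(B)] If $(I,J,K)\in T^n_r$, then $c>0$; see~\cite[Theorem~12]{F00}.
\end{itemize}

\begin{remark}
Fact~(B) is not needed for the triples in the theorem of Collins and Dykema. For $r=3$, their hypothesis is $c=1$. For $r=1$ we have $\nu_1=\kappa_1+\mu_1$, so $c=1$. For $r=2$, Horn's conditions read $|\nu|=|\kappa|+|\mu|$ and
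\[
\max(\kappa_1+\mu_2,\,\kappa_2+\mu_1)\le\nu_1\le\kappa_1+\mu_1,
\]
so $c=1$ by the Clebsch--Gordan rule.
\end{remark}

From now on, fix $(I,J,K)\in T^n_r$ and the sets~\eqref{eq:sym}. For a unital C$^*$--algebra $\Ac$, we regard $M_n(\Cpx)$ as a subalgebra of $M_n(\Ac)=M_n(\Cpx)\otimes\Ac$.

\begin{defi}
A triple $(g_1,g_2,g_3)\in M_n(\Ac)^3$ is {\em factorable} if
\[
g_s=hq_s(1+m_s)\qquad(s=1,2,3)
\]
for some $h,q_s,m_s\in M_n(\Ac)$ such that
\begin{equation}\label{eq:pattern}
(1-E_r)q_sD_{I_s}=0\quad\text{and}\quad m_s\text{ is strictly upper triangular.}
\end{equation}
\end{defi}

The conditions~\eqref{eq:pattern} say only that certain matrix entries vanish. In particular, a factorable triple remains factorable when all its entries are conjugated by one invertible element of $\Ac$.

\begin{lemma}\label{lem:local}
There is $\gamma\in M_n(\Cpx)^3$ such that, for every unital C$^*$--algebra $\Ac$, all triples in some norm neighborhood of $\gamma$ in $M_n(\Ac)^3$ are factorable.
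\end{lemma}
\begin{proof}
Let $L\subseteq M_n(\Cpx)^7$ be the vector space of tuples $(h,q_1,q_2,q_3,m_1,m_2,m_3)$ satisfying~\eqref{eq:pattern}. The factorable triples form the image of the polynomial map
\[
\Phi_\Ac:L\otimes\Ac\to M_n(\Ac)^3,\qquad\Phi_\Ac(h,q,m)=\big(hq_s(1+m_s)\big)_{s=1,2,3}.
\]

First take $\Ac=\Cpx$, and let $(g_1,g_2,g_3)$ lie in the open set of~(A). Since $c>0$, there are an $r$--dimensional subspace $V$ and strictly upper triangular matrices $m_s$ with $V=g_s(1+m_s)^{-1}D_{I_s}\Cpx^n$ for each $s$. Choose an invertible $h$ with $hE_r\Cpx^n=V$. Then $q_s=h^{-1}g_s(1+m_s)^{-1}$ satisfies~\eqref{eq:pattern}, so $(g_1,g_2,g_3)$ is factorable. Thus the image of $\Phi_\Cpx$ has nonempty interior. By Sard's theorem, the derivative $\Phi_\Cpx'(\xi)$ is surjective at some $\xi\in L$. Let $R$ be a complex linear right inverse of it, and put $\gamma=\Phi_\Cpx(\xi)$.

Now let $\Ac$ be arbitrary. Because $\xi$ has scalar entries, the product rule gives $\Phi_\Ac'(\xi)=\Phi_\Cpx'(\xi)\otimes\id_\Ac$. Hence
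\[
z\mapsto\Phi_\Ac\big(\xi+(R\otimes\id_\Ac)z\big)
\]
is a smooth map of the Banach space $M_n(\Ac)^3$ to itself, whose value at $0$ is $\gamma$ and whose derivative at $0$ is the identity. By the inverse function theorem, its image contains a neighborhood of $\gamma$.
\end{proof}

\section{Construction of projections}
\label{sec:Constr}

We begin with the companion matrix mentioned in the introduction.

\begin{lemma}\label{lem:T}
Let $N\ge2$ and $\delta,\eps>0$. There are similar matrices $Z,T\in M_N(\Cpx)$ and a projection $f\in M_N(\Cpx)$ of rank $N-1$ such that $\|Z-1\|<\delta$ and $\|Tf\|\le\eps$.
\end{lemma}
\begin{proof}
Let $Z$ be diagonal, with distinct entries $z_1,\ldots,z_N\in(1-\delta,1+\delta)$. By Vandermonde's determinant, the vectors $v_k=\eps^{-k}(z_1^k,\ldots,z_N^k)$, $0\le k\le N-1$, form a basis. We have $Zv_k=\eps v_{k+1}$ for $k<N-1$. Let $T$ be the matrix of $Z$ in this basis, and let $f$ be the projection onto the first $N-1$ coordinates.
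\end{proof}

\begin{prop}\label{prop:proj}
Let $e^1,e^2,e^3$ be flags in a II$_1$--factor $\Mcal$ and let $N\ge2$. Then there are projections $p,p_1,p_2,p_3\in\Mcal\otimes M_N(\Cpx)$ such that
\[
p_s\in S(e^s\otimes1,I_s),\qquad\|p_s-p\|_2^2\le\frac4N\qquad(s=1,2,3).
\]
\end{prop}
\begin{proof}
Write $\Mcal=M_n(\Ac)$. Projections of equal trace in $\Mcal$ are equivalent, so there are unitaries $u_s\in\Mcal$ with $u_sE_iu_s^*=e^s_{i/n}$ for $1\le i\le n$. We work in $\Mcal\otimes M_N(\Cpx)=M_n(\Ac\otimes M_N(\Cpx))$ and identify $x\in\Mcal$ with $x\otimes1$. With $\gamma=(\gamma_1,\gamma_2,\gamma_3)$ from Lemma~\ref{lem:local}, define a triple $g(X)$ by
\[
g_s(X)=u_s\otimes1+(\gamma_s-u_s)\otimes X,\qquad X\in M_N(\Cpx).
\]
Since $g(1)=\gamma$, there is $\delta>0$ such that $g(X)$ is factorable whenever $\|X-1\|<\delta$. Choose $\eps>0$ with $\eps\|\gamma_s-u_s\|\le N^{-1/2}$ for all $s$, and take $Z$, $T=WZW^{-1}$ and $f$ from Lemma~\ref{lem:T}. The triple $g(T)$ is obtained from $g(Z)$ by conjugating all entries by $1\otimes W$, so it is factorable. Write
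\[
g_s:=g_s(T)=hq_s(1+m_s)
\]
with $q_s$ and $m_s$ as in~\eqref{eq:pattern}. By the choice of $\eps$,
\begin{equation}\label{eq:close}
\|(g_s-u_s)(1\otimes f)\|\le N^{-1/2}.
\end{equation}

As $m_s$ is nilpotent, $b_s=(1+m_s)^{-1}$ exists and is upper triangular. Put
\[
p=\ranproj(hE_r),\qquad y_s=\ranproj(b_sD_{I_s}),\qquad p_s=u_sy_su_s^*.
\]
By~\eqref{eq:ran}, $\tau(p)\le\frac rn=\tau(p_s)$. Fix $s$ and write $I_s=\{i_1<\cdots<i_r\}$. The range projection of $b_sD_{\{i_1,\ldots,i_\ell\}}$ has trace $\ell/n$. It lies under $y_s$ and, by triangularity, under $E_{i_\ell}$. Conjugating by $u_s$ shows that $p_s\in S(e^s\otimes1,I_s)$.

It remains to compare $p_s$ with $p$. By~\eqref{eq:pattern},
\[
g_sb_sD_{I_s}=hq_sD_{I_s}=hE_rq_sD_{I_s},
\]
so $(1-p)g_sy_s=0$. Let $y'=y_s\wedge(1\otimes f)$. Then $(1-p)u_sy'=(1-p)(u_s-g_s)y'$ has norm at most $N^{-1/2}$ by~\eqref{eq:close}, and $\tau(y_s-y')\le1/N$ by~\eqref{eq:meet}. Therefore
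\[
\tau((1-p)p_s)=\|(1-p)u_sy'\|_2^2+\|(1-p)u_s(y_s-y')\|_2^2\le\frac2N,
\]
and
\[
\|p_s-p\|_2^2=\tau(p)-\tau(p_s)+2\tau((1-p)p_s)\le\frac4N.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:main}
For all $1\le r\le n$, the Horn inequality of every triple $(I,J,K)\in T^n_r$ holds in every finite von Neumann algebra $(\Mcal,\tau)$.
\end{thm}
\begin{proof}
Embeddings do not change eigenvalue functions, so by \S\ref{subsec:factors} we may assume that $\Mcal$ is a II$_1$--factor. Put $x_1=-a$, $x_2=-b$ and $x_3=a+b$. Since $\lambda_{-x}(t)=-\lambda_x(1-t)$ for almost every $t$, the inequality~\eqref{eq:Horn} is equivalent to
\[
\sum_s\int_{\omega_{I_s}}\lambda_{x_s}(t)\,dt\le0.
\]
Apply Proposition~\ref{prop:proj} to flags $e^s$ adapted to $x_s$. Using Lemma~\ref{lem:HZ} in $\Mcal\otimes M_N(\Cpx)$, then $x_1+x_2+x_3=0$, and then the Cauchy--Schwarz inequality, we get
\[
\sum_s\int_{\omega_{I_s}}\lambda_{x_s}(t)\,dt
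\le\sum_s\tau(x_sp_s)
=\sum_s\tau(x_s(p_s-p))
\le\frac2{\sqrt N}\sum_s\|x_s\|_2.
\]
Letting $N\to\infty$ finishes the proof.
\end{proof}

\section{Possibilities for exact intersections}
\label{sec:exact}

The proofs in~\cite{CD} and~\cite{BCDLT} pass through an intermediate statement, called property P$_n$ in~\cite{CD}: for the triples with $c=1$ treated there, the sets $S(e^s,I_s)$ have a common element in $\Mcal$ itself. Our argument bypasses that statement and does not reprove it. It does give a common element in a larger algebra, for any value of $c>0$.

\begin{cor}
Every finite von Neumann algebra $\Mcal$ embeds in a finite von Neumann algebra $\Ncal$ such that, for every Horn triple and all flags $e^1,e^2,e^3$ in $\Mcal$, some projection of $\Ncal$ lies in $S(e^1,I_1)\cap S(e^2,I_2)\cap S(e^3,I_3)$.
\end{cor}
\begin{proof}
We may assume that $\Mcal$ is a II$_1$--factor. Let $\Ncal$ be the tracial ultraproduct of the algebras $\Mcal\otimes M_N(\Cpx)$ along a free ultrafilter. The three sequences $(p_{s,N})_N$ given by Proposition~\ref{prop:proj} represent the same projection $p\in\Ncal$, of trace $r/n$. If $i$ is the $\ell$th element of $I_s$, then $(p_{s,N}\wedge e^s_{i/n})_N$ represents a projection of trace at least $\ell/n$ lying under $p$ and $e^s_{i/n}$.
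\end{proof}

One should not expect to be able to take $\Ncal=\Mcal$ in general. By~\cite[Section~7]{BCDLT}, one intersection problem with $c>1$ is equivalent to the invariant subspace problem relative to a II$_1$--factor, and counterexamples to the latter have recently been announced~\cite{O26}.

\end{document}
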